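\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Short proofs for asymptotically nonexpansive mappings in uniformly convex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives short, self-contained proofs of the two main theorems of
Kohlenbach and Leu\c stean on asymptotically nonexpansive mappings in uniformly
convex hyperbolic spaces: the existence of fixed points, and an explicit rate of
metastability for the asymptotic regularity of the Krasnoselski-Mann iteration.
Both follow from one inequality for asymptotic radii. The rate is obtained, with
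a smaller constant, by counting the steps at which such a radius has to drop.
\end{abstract}

\section{Introduction}

This paper gives short proofs of the two main results of Kohlenbach and
Leu\c stean \cite{KL}. The first (Theorem \ref{thm-fpp} below) extends the fixed
point theorems of Goebel and Kirk \cite{GK} for uniformly convex Banach spaces
and of Kirk \cite{Kirk} for CAT(0)-spaces. The second (Theorem \ref{thm-meta}),
to which most of \cite{KL} is devoted, extends quantitative results of
Kohlenbach and Lambov \cite{KLambov} for normed spaces. We prove both at full
strength, starting from the definitions.

A self-mapping $T$ of a subset $C$ of a metric space is
\emph{asymptotically nonexpansive with sequence} $(k_n)$ if $k_n\ge 0$,
$k_n\to 0$ and
\[ d(T^nu,T^nv)\le(1+k_n)\,d(u,v)\qquad(n\in\N,\ u,v\in C). \]
Here $\N=\{0,1,2,\dots\}$. When convex combinations are available, one
associates with $T$, following Schu \cite{Schu}, the
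\emph{Krasnoselski-Mann iteration}
\begin{equation}\label{KM}
x_0:=x,\qquad x_{n+1}:=(1-\lambda_n)x_n\oplus\lambda_nT^nx_n .
\end{equation}
The second theorem concerns the metastable form, in the terminology of Tao
\cite{Tao}, of the statement $d(x_n,Tx_n)\to0$. It gives an explicit bound on
$N$ in
\[ \forall\eps>0\ \forall g:\N\to\N\ \exists N\ \forall m\in[N,N+g(N)]\
\big(d(x_m,Tx_m)<\eps\big), \]
where intervals of indices consist of integers. The mapping need not have a
fixed point, only approximate fixed points in some ball around $x$.

The proof in \cite{KL}, which is the simplest one known to us, follows the
distances from $x_n$ to a single approximate fixed point $p$, whose accuracy is
chosen in terms of the final bound. This leads to a recursive inequality with
error terms. A quantitative version of a convergence lemma of Qihou, imported
from \cite{KLambov}, then provides an interval on which two real sequences are
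simultaneously almost constant. A case analysis, according to whether $x_n$ is
close to $p$, completes the argument.

We replace $d(\cdot,p)$ by the asymptotic radius $r=\limsup_j d(\cdot,p_j)$ of a
sequence of better and better approximate fixed points. This function satisfies
\begin{equation}\label{inv}
r(T^nz)\le(1+k_n)\,r(z)\qquad(n\in\N,\ z\in C)
\end{equation}
with no error term, just as the distance to a fixed point would. Each index $n$
with $d(x_n,T^nx_n)\ge\alpha$ takes a fixed amount off the resulting upper bound
for $r(x_{n+1})$. Since $r\ge0$, the number of these indices is bounded, and
the theorem follows by the pigeonhole principle. The convergence lemma, the
error terms and the case analysis all disappear.

The asymptotic radius of an orbit also satisfies (\ref{inv}), and this gives the
fixed point theorem. Here our gain is more modest, since the argument of
\cite{KL} has already been shortened by means of Edelstein's asymptotic centers
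\cite{Edelstein}; see \cite{ZC,PS} and \cite[Theorem 3.2]{FKK}. In the last of
these proofs one uses that an orbit has a unique asymptotic center $c$, which is
derived in \cite{L10} from an intersection property of convex sets. A further
lemma says that minimizing sequences of $r$ converge to $c$, and it is applied
to $(T^nc)$. The work on monotone mappings in \cite{BK,AK} also relies on
minimizing sequences of $r$. Our proof is a pruned form of this method. It keeps
only the fact that the sublevel sets of $r$ shrink, and it needs no intersection
property, no asymptotic center and no separate treatment of the case
$\inf r=0$.

The other ingredients have precedents as well. For the distance to a point,
inequalities like the one in Lemma \ref{lem-drop}, and their summation along an
iteration, go back to Groetsch \cite{Groetsch} and appear for hyperbolic spaces
in \cite{L07,L10}. The additive midpoint estimate that we use, including the
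variant in Remark \ref{rem-tilde}, is in Sipo\c s
\cite[Proposition 2.5]{Sipos}, who adapts it from \cite{KL09} and also sums the
resulting drops, for another iteration and with an exact fixed point. Lemma
\ref{lem-schu} is an estimate in the manner of \cite{Schu} which also occurs in
\cite{KL}. The passage from a count to metastability is familiar from the study
of fluctuation bounds \cite{KS}. Our contribution is to run the count on $r$,
and to observe that this is enough for the whole quantitative theorem.

\section{Hyperbolic spaces - definitions and a basic inequality}\label{sec-hyp}

A \emph{hyperbolic space} in the sense of Kohlenbach \cite{K05} consists of a
metric space $(X,d)$ and a mapping $W:X\times X\times[0,1]\to X$ such that, for
all $u,v,w,z\in X$ and $\lambda,\mu\in[0,1]$,
\begin{align*}
\text{(W1)}\quad & d(z,W(u,v,\lambda))\le(1-\lambda)d(z,u)+\lambda d(z,v),\\
\text{(W2)}\quad & d(W(u,v,\lambda),W(u,v,\mu))=|\lambda-\mu|\,d(u,v),\\
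\text{(W3)}\quad & W(u,v,\lambda)=W(v,u,1-\lambda),\\
\text{(W4)}\quad & d(W(u,v,\lambda),W(w,z,\lambda))\le(1-\lambda)d(u,w)+\lambda d(v,z).
\end{align*}
The point $W(u,v,\lambda)$ is also written $(1-\lambda)u\oplus\lambda v$, and
for $\lambda=\frac12$ it is called the \emph{midpoint} of $u$ and $v$. A set is
\emph{convex} if it is closed under $W$. From (W1) and the triangle inequality
one gets
\begin{equation}\label{dist}
d(u,W(u,v,\lambda))=\lambda d(u,v),\qquad
d(v,W(u,v,\lambda))=(1-\lambda)d(u,v).
\end{equation}

The space is \emph{uniformly convex} \cite{L07} with \emph{modulus}
$\eta:(0,\infty)\times(0,2]\to(0,1]$ if, for all $t>0$, $\eps\in(0,2]$ and
$p,u,v\in X$,
\begin{equation}\label{uc}
d(u,p),\,d(v,p)\le t,\quad d(u,v)\ge\eps t\quad\Longrightarrow\quad
d\big(\tfrac12u\oplus\tfrac12v,\,p\big)\le t-t\,\eta(t,\eps).
\end{equation}
The modulus is \emph{monotone} if it is nonincreasing in $t$. From now on,
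except in Remark \ref{rem-nonmon}, $(X,d,W)$ is a uniformly convex hyperbolic
space with a monotone modulus $\eta$.

We need one standard fact. If $m$ is the midpoint of $u$ and $v$, then
\begin{equation}\label{half}
W(u,v,\lambda)=W(u,m,2\lambda)\qquad(0\le\lambda\le\tfrac12).
\end{equation}
Indeed, let $\ell:=d(u,v)$. By (\ref{dist}) and (W2), both points are at
distance $\lambda\ell$ from $u$ and at distance $(\frac12-\lambda)\ell$ from
$m$. If they were distinct, their midpoint $q$ would satisfy
$d(q,u)<\lambda\ell$ by (\ref{uc}) and $d(q,m)\le(\frac12-\lambda)\ell$ by (W1),
contradicting $d(u,m)=\ell/2$.

The \emph{asymptotic radius} of a bounded sequence $(p_j)$ in $X$ is the
function
\[ r:X\to[0,\infty),\qquad r(z):=\limsup_{j\to\infty}d(z,p_j). \]
By (W1) it is convex, that is,
$r(W(u,v,\lambda))\le(1-\lambda)r(u)+\lambda r(v)$. For $0<\alpha\le2R$ we put
\[ \delta(R,\alpha):=\alpha\,\eta\Big(R,\frac\alpha R\Big)>0 . \]

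\begin{lemma}\label{lem-drop}
Let $r$ be the asymptotic radius of a bounded sequence $(p_j)$, let
$0<\alpha\le2R$ and $\delta:=\delta(R,\alpha)$. If $r(u),r(v)\le s<R$ and
$d(u,v)\ge\alpha$, then
\[ r\big((1-\lambda)u\oplus\lambda v\big)\le s-\min\{\lambda,1-\lambda\}\,\delta
\qquad\text{for all }\lambda\in[0,1]. \]
\end{lemma}
\begin{proof}
Let $m$ be the midpoint of $u$ and $v$, and let $s<t<R$. For all large $j$ we
have $d(u,p_j),d(v,p_j)\le t$; in particular $t\ge\alpha/2$. Since
$d(u,v)\ge(\alpha/R)t$, condition (\ref{uc}) and the monotonicity of $\eta$
give, for these $j$,
\begin{equation}\label{mid}
d(m,p_j)\le t-t\,\eta(t,\alpha/R)\le t-\delta/2 .
\end{equation}
Letting $j\to\infty$ and then $t\to s$, we get $r(m)\le s-\delta/2$, which is
the case $\lambda=\frac12$. In general we may assume $\lambda\le\frac12$, by
(W3). Then (\ref{half}) and the convexity of $r$ yield
\[ r(W(u,v,\lambda))\le(1-2\lambda)s+2\lambda(s-\delta/2)=s-\lambda\delta.
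\qedhere \]
\end{proof}

\section{Main results}\label{sec-main}

We begin with the fixed point theorem, \cite[Theorem 3.3]{KL}.

\begin{theorem}\label{thm-fpp}
Suppose that $X$ is complete and that $C\subseteq X$ is nonempty, bounded,
closed and convex. Then every asymptotically nonexpansive $T:C\to C$ has a fixed
point.
\end{theorem}

Completeness and closedness enter only in the last step of the proof, which is
given in Section \ref{sec-fpp}. The preceding steps establish the following
statement, which contains the approximate fixed point property
\cite[Proposition 3.4]{KL}.

\begin{proposition}\label{prop-afpp}
Let $C\subseteq X$ be convex and let $T:C\to C$ be asymptotically nonexpansive
with a bounded orbit. Then there is a Cauchy sequence $(z_i)$ in $C$ with
$d(z_i,Tz_i)\to0$.
\end{proposition}

Next comes the quantitative theorem. Part (i) with $M$ in place of $M_0$ is
\cite[Theorem 3.5]{KL}. We keep the constants of that paper so that the two
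statements can be compared directly.

\begin{theorem}\label{thm-meta}
Let $C\subseteq X$ be convex and let $T:C\to C$ be asymptotically nonexpansive
with sequence $(k_n)$. Let $K\ge0$ and an integer $L\ge2$ satisfy
\begin{equation}\label{hyp-KL}
\sum_{n=0}^\infty k_n\le K,\qquad
\frac1L\le\lambda_n\le1-\frac1L\quad(n\in\N).
\end{equation}
Suppose that $x\in C$ and $b>0$ satisfy
\begin{equation}\label{hyp-b}
\inf\{d(p,Tp)\mid p\in C,\ d(x,p)\le b\}=0,
\end{equation}
and let $(x_n)$ be given by (\ref{KM}). For $\eps\in(0,1]$ and $g:\N\to\N$ put
\begin{gather*}
f(K):=2\big(1+(1+K)^2(2+K)\big),\qquad D:=e^K(b+2),\qquad R:=(1+K)D+1,\\
\theta:=\frac{\eps}{L^2f(K)}\,\eta\Big(R,\frac{\eps}{f(K)R}\Big),\qquad
h(n):=g(n+1)+n+2,\\
M_0:=\left\lfloor\frac{be^K}{L\theta}\right\rfloor+1,\qquad
M:=\left\lceil\frac{3\big(5KD+D+\frac{11}2\big)}{\theta}\right\rceil,\qquad
\Phi:=h^M(0).
\end{gather*}
Then $M_0\le M$, and the following hold.
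\begin{enumerate}
\item[(i)] For some $i<M_0$, the number $N:=h^i(0)+1$ satisfies
$N\le h^{M_0}(0)\le\Phi$ and
\[ \forall m\in[N,N+g(N)]\ \big(d(x_m,Tx_m)<\eps\big). \]
\item[(ii)] There are fewer than $2M_0$ indices $m$ with $d(x_m,Tx_m)\ge\eps$.
\end{enumerate}
In particular, $\lim_n d(x_n,Tx_n)=0$.
\end{theorem}

The proof occupies Sections \ref{sec-lemmas} and \ref{sec-meta}. The rest of the
present section is not needed for either theorem. Its first two remarks recover
the refinements \cite[Remarks 3.6 and 3.7]{KL}.

\begin{remark}\label{rem-finite}
For given $\eps$ and $g$, part (i) needs (\ref{hyp-KL}) only in the form
$\sum_{n\le\Phi}k_n\le K$ and $\frac1L\le\lambda_n\le1-\frac1L$ for $n\le\Phi$.
\end{remark}
\begin{proof}
The intervals used in Section \ref{sec-meta} lie below $\Phi$. Hence the
induction in Lemma \ref{lem-count} can be stopped at $n=\Phi$, and Lemma
\ref{lem-schu} is applied only with $n+1<\Phi$.
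\end{proof}

\begin{remark}\label{rem-tilde}
If $\eta(t,\eps)=\eps\,\tilde\eta(t,\eps)$ with $\tilde\eta$ nondecreasing in
$\eps$, then Theorem \ref{thm-meta} also holds with $\tilde\eta$ in place of
$\eta$ in the definition of $\theta$.
\end{remark}
\begin{proof}
In (\ref{mid}), apply (\ref{uc}) with $\alpha/t\in(0,2]$ instead of $\alpha/R$.
Since
\[ t\,\eta(t,\alpha/t)\ge t\,\eta(R,\alpha/t)=\alpha\,\tilde\eta(R,\alpha/t)
\ge\alpha\,\tilde\eta(R,\alpha/R), \]
Lemma \ref{lem-drop} holds with
$\delta(R,\alpha):=\alpha\,\tilde\eta(R,\alpha/R)$, and even with twice this
value. The modulus enters the later proofs only through that lemma.
\end{proof}

For the same reason one can dispense with monotonicity. The device of moving
points towards the center of a ball and comparing midpoints by (W4) is also used
in \cite[Section 3]{Sipos}.

\begin{remark}\label{rem-nonmon}
If $\eta$ is not assumed to be monotone, Lemma \ref{lem-drop} holds with
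\[ \delta(R,\alpha):=2\min\{\,i\tau\,\eta(i\tau,2/i)\mid i\in\N,\ 2\le i\le R/\tau\,\},
\qquad \tau:=\alpha/4 . \]
Hence Theorem \ref{thm-fpp} and Proposition \ref{prop-afpp} are true in every
uniformly convex hyperbolic space, and so is Theorem \ref{thm-meta} with
$\theta:=\delta(R,\eps/f(K))/L^2$.
\end{remark}
\begin{proof}
Only the estimate $d(m,p_j)\le t-\delta/2$ in (\ref{mid}) needs a new proof. Let
$i:=\lfloor t/\tau\rfloor$, so that $2\le i\le R/\tau$, and put
$u':=W(p_j,u,i\tau/t)$ and $v':=W(p_j,v,i\tau/t)$. By (\ref{dist}), these points
are within $i\tau$ of $p_j$, and $d(u,u'),d(v,v')\le t-i\tau<\tau$. Thus
$d(u',v')\ge2\tau$. Their midpoint $m'$ satisfies $d(m',p_j)\le i\tau-\delta/2$
by (\ref{uc}) and $d(m,m')\le t-i\tau$ by (W4). It remains to add these two
inequalities.
\end{proof}

Finally we recover the consequences for bounded sets. For the last assertion we
use that CAT(0)-spaces are uniformly convex hyperbolic spaces with modulus
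$\eta(t,\eps)=\eps^2/8$ \cite{L07}.

\begin{corollary}
Let $C,T,(k_n),(\lambda_n),K,L$ be as in Theorem \ref{thm-meta}, and suppose
that $\diam C\le b$ for some $b>0$. Then $d(x_n,Tx_n)\to0$ for every starting
point $x\in C$, and for every $\eps\in(0,1]$ there is $N<2M_0$ with
$d(x_N,Tx_N)<\eps$. If $X$ is a CAT(0)-space, one may take
\[ M_0=\left\lfloor\frac{8Lbe^Kf(K)^2R}{\eps^2}\right\rfloor+1 . \]
\end{corollary}
\begin{proof}
Proposition \ref{prop-afpp} gives (\ref{hyp-b}), so Theorem \ref{thm-meta}(ii)
applies. In the CAT(0) case use Remark \ref{rem-tilde} with
$\tilde\eta(t,\eps)=\eps/8$.
\end{proof}

\section{Proof of Theorem \ref{thm-fpp}}\label{sec-fpp}

Let $r$ be the asymptotic radius of a bounded orbit $(T^jy)$, $y\in C$. It
satisfies (\ref{inv}), because
\[ r(T^nz)=\limsup_j d(T^nz,T^{n+j}y)\le(1+k_n)\,r(z). \]
Put $\rho:=\inf_Cr$ and consider the decreasing sequence of nonempty sets
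\[ S_i:=\{z\in C\mid r(z)<\rho+1/i\}\qquad(i\ge1). \]
If $z\in S_i$, then $T^nz\in S_i$ for all large $n$, by (\ref{inv}) and
$k_n\to0$. So we can choose $z_i\in S_i$ with $Tz_i\in S_i$.

Moreover, $\diam S_i\to0$. Indeed, let $\alpha\in(0,1]$ and
$\delta:=\delta(\rho+1,\alpha)$. If $u,v\in S_i$ and $d(u,v)\ge\alpha$, then
Lemma \ref{lem-drop} with $s:=\max\{r(u),r(v)\}$ gives
\[ \rho\le r\big(\tfrac12u\oplus\tfrac12v\big)<\rho+1/i-\delta/2, \]
which forces $i<2/\delta$.

Hence $(z_i)$ is a Cauchy sequence and $d(z_i,Tz_i)\to0$, which is Proposition
\ref{prop-afpp}. If $X$ is complete and $C$ is closed, then $(z_i)$ has a limit
in $C$, and this limit is fixed by the continuous mapping $T$. \qed

\section{Two lemmas on the iteration}\label{sec-lemmas}

In this section $C,T,(k_n),(\lambda_n),K,L,b$ and $(x_n)$ are as in Theorem
\ref{thm-meta}, and
\[ a_n:=d(x_n,T^nx_n). \]

\begin{lemma}\label{lem-count}
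Let $R>be^K$, $0<\alpha\le2R$ and $\delta:=\delta(R,\alpha)$. Then
$a_n\ge\alpha$ holds for at most $Lbe^K/\delta$ indices $n$.
\end{lemma}
\begin{proof}
By (\ref{hyp-b}) there are $p_j\in C$ with $d(x,p_j)\le b$ and
$d(p_j,Tp_j)\to0$. Let $r$ be the asymptotic radius of $(p_j)$, so that
$r(x)\le b$. For each fixed $n$,
\[ d(p_j,T^np_j)\le\sum_{i<n}(1+k_i)\,d(p_j,Tp_j)\to0\qquad(j\to\infty). \]
Therefore $r(T^nz)=\limsup_j d(T^nz,T^np_j)\le(1+k_n)r(z)$ for $z\in C$, which
is (\ref{inv}).

Put $b_n:=b\prod_{i<n}(1+k_i)\le be^K$, and let $\nu_n$ be the number of $i<n$
with $a_i\ge\alpha$. We show by induction that
\begin{equation}\label{budget}
r(x_n)\le b_n-\nu_n\delta/L .
\end{equation}
For $n=0$ this says $r(x)\le b$. If (\ref{budget}) holds for $n$, then both
$r(x_n)$ and $r(T^nx_n)$ are at most
\[ s:=(1+k_n)\,r(x_n)\le b_{n+1}-\nu_n\delta/L<R . \]
So $r(x_{n+1})\le s$ by the convexity of $r$, and if $a_n\ge\alpha$, then
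$r(x_{n+1})\le s-\delta/L$ by Lemma \ref{lem-drop}. This is (\ref{budget}) for
$n+1$.

As $r\ge0$, it follows from (\ref{budget}) that $\nu_n\le Lbe^K/\delta$ for all
$n$.
\end{proof}

\begin{lemma}\label{lem-schu}
For all $n\in\N$, $\ d(x_{n+1},Tx_{n+1})\le a_{n+1}+(1+K)^2a_n$.
\end{lemma}
\begin{proof}
By (\ref{dist}),
\begin{align*}
d(x_{n+1},T^nx_{n+1})&\le d(x_{n+1},T^nx_n)+d(T^nx_n,T^nx_{n+1})\\
&\le(1-\lambda_n)a_n+(1+k_n)\lambda_na_n\le(1+K)a_n .
\end{align*}
Since $k_1\le K$, this gives $d(Tx_{n+1},T^{n+1}x_{n+1})\le(1+K)^2a_n$. The
triangle inequality through $T^{n+1}x_{n+1}$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-meta}}\label{sec-meta}

The integer $M$ satisfies $M\ge3D/\theta>be^K/(L\theta)$, so $M\ge M_0$. Put
$\alpha:=\eps/f(K)$. Then $R>be^K$, $0<\alpha\le2R$ and
$\delta(R,\alpha)=L^2\theta$. By Lemma \ref{lem-count}, the set
\[ E:=\{n\in\N\mid a_n\ge\alpha\} \]
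has at most $be^K/(L\theta)$ elements, hence at most $M_0-1$. By Lemma
\ref{lem-schu}, for $m\ge1$,
\begin{equation}\label{good}
m-1\notin E\ \text{ and }\ m\notin E\quad\Longrightarrow\quad
d(x_m,Tx_m)<\big(1+(1+K)^2\big)\alpha\le\eps .
\end{equation}
So every $m$ with $d(x_m,Tx_m)\ge\eps$ lies in $\{0\}\cup E\cup(E+1)$, which
proves (ii).

Since $h(n)>n$ for all $n$, the $M_0$ intervals $[h^i(0),h^{i+1}(0)-1]$ with
$i<M_0$ are pairwise disjoint. One of them therefore misses $E$. With
$N:=h^i(0)+1$ this interval is $[N-1,N+g(N)]$, by the definition of $h$. Thus
(\ref{good}) applies to every $m\in[N,N+g(N)]$, and
$N\le h^{i+1}(0)\le h^{M_0}(0)\le\Phi$. This proves (i). \qed

\end{document}
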